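\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Condition}[thm]{Condition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fo{{\mathfrak o}}
\def\fs{{\mathfrak s}}
\def\bc{{\mathbf c}}
\def\bW{{\mathbf W}}
\def\Irr{{\mathbf{Irr}}}
\def\Hom{{\rm Hom}}
\def\Aut{{\rm Aut}}
\def\SL{{\rm SL}}
\def\Fr{{\rm Fr}}
\def\unr{{\rm unr}}
\def\cpt{{\rm cpt}}
\def\el{{\rm ell}}
\def\q{{/\!/}}

\begin{document}
\title[Geometric structure]{Geometric structure for all Bernstein components of a reductive $p$-adic group}
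\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be any connected reductive $p$-adic group. We parametrize each Bernstein component of $\cG$ by an open subvariety of the extended quotient $T^\fs \q W^\fs$, in such a way that one correcting cocharacter for each connected component gives the cuspidal support. The subvariety is the whole extended quotient when the cuspidal support is generic. The parametrization respects temperedness and is continuous modulo finite packets, which in the principal series of a quasi-split group come from the L-packets. We also show that continuity for the Jacobson topology itself, conjectured by Aubert, Baum, Plymen and Solleveld, can fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cG$ be a connected reductive group over a non-archimedean local field $F$, and let $\fs$ be a point of its Bernstein spectrum. Attached to $\fs$ are a complex torus $T^\fs$, a finite group $W^\fs$ and the cuspidal support map
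\[
\pi^\fs : \Irr(\cG)^\fs \to T^\fs / W^\fs .
\]
Aubert, Baum, Plymen and Solleveld conjectured that $\Irr(\cG)^\fs$ can be parametrized by the affine variety
\[
T^\fs \q W^\fs ,
\]
in such a way that $\pi^\fs$ becomes the obvious projection, shifted by one cocharacter on each connected component. See \cite[\S 7]{ABPS1}, where the conjecture is made for quasi-split groups, and \cite{ABPS2}. The main theorem of \cite{ABPS3} treats the case where $\cG$ is split with connected centre, $\fs$ is in the principal series, and the residual characteristic $p$ is not too small.

In this article there is no hypothesis on $\cG$, $\fs$ or $p$. A 2-cocycle $\natural$ cuts out an open subvariety $(T^\fs \q W^\fs)^\natural$ of the extended quotient. It is the whole extended quotient if $\cG$ is quasi-split and the supercuspidal representations in $T^\fs$ are generic. We construct a bijection
\[
\mu^\fs : (T^\fs \q W^\fs)^\natural \to \Irr(\cG)^\fs
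\]
which matches the compact part with the tempered representations and satisfies
\[
\pi^\fs \big( \mu^\fs [w,t] \big) = W^\fs \, t \, e^{h_\bc} .
\]
Here $h_\bc$ is a real cocharacter which depends only on the connected component $\bc$ containing $(w,t)$. The Langlands classification divides $\Irr(\cG)^\fs$ into finite \emph{packets}, and $\mu^\fs$ is continuous modulo packets. This is our main result, Theorem \ref{thm:main}.

When a Langlands parametrization with the usual properties is available, the $h_\bc$ are algebraic cocharacters, see Theorem \ref{thm:L}. We do not prove algebraicity without that assumption. It is satisfied in the principal series of every quasi-split group, for every $p$, and there the packets are exactly the intersections of L-packets with $\Irr(\cG)^\fs$.

The meaning of continuity requires comment. The conjecture and \cite{ABPS3} refer to the Jacobson topology. The proof in \cite{ABPS3}, however, passes through a space of enhanced parameters in which the members of an L-packet cannot be separated. Points of $\Irr(\cG)^\fs$ are closed, so this route can only give continuity modulo L-packets. That is the form which we generalize, and the literal form does not generalize. In Theorem \ref{thm:counter} we exhibit principal series components for which no bijection with the other two properties is Jacobson continuous. There is one for a split group over every $F$, and one for a split group with connected centre when $p = 2$. So Property 3 of the conjecture in \cite[\S 7]{ABPS1} is incompatible with the rest of it. We do not decide whether literal continuity can be achieved under all the hypotheses of \cite{ABPS3}.

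Several extensions of \cite{ABPS3} are known. The centre may be disconnected in \cite{ABPS4}, still with a restriction on $p$. Moussaoui \cite{Mou} treated split classical groups through the local Langlands correspondence, and \cite{AMS} has a version for graded Hecke algebras of geometric origin. The strongest general result is due to Solleveld \cite[Theorem D]{Sol3}, following \cite{Sol2}. For all $\cG$ and $\fs$ he gives a bijection, compatible with temperedness, between $\Irr(\cG)^\fs$ and a twisted extended quotient of the \emph{second} kind, that is, the set of simple modules of a twisted crossed product. That theorem controls only the unitary part of the cuspidal support, and it asserts no continuity. He also proved versions in Hochschild homology \cite{Sol4} and in $K$-theory \cite{Sol6}. Closest to our formula for $\pi^\fs$ is \cite[Theorem E]{Sol4}, where shifts of the same shape describe the action of the Bernstein centre on Hochschild homology. It concerns families of virtual representations rather than irreducible ones.

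We rely on the reduction to graded Hecke algebras in \cite{Sol3} and on the basis theorem of \cite{Sol1}. The main new step is Theorem \ref{thm:count}. It attaches a tempered central character to each conjugacy class of an extended Weyl group, by a rule which does not change along a component of the extended quotient. The filtration by parabolic induction used there goes back to \cite{BDK}, and twisted elliptic classes were applied to graded Hecke algebras by Ciubotaru and He \cite{CiHe}. The idea of defining a map on conjugacy classes by reduction to elliptic ones occurs in \cite{Lus}.

\section{Extended quotient and its regular part}
\label{sec:ext}

For a finite group $\Gamma$ acting on a complex affine variety $X$, put
\[
\widetilde X = \{ (g,x) \in \Gamma \times X : gx = x \}, \qquad X \q \Gamma = \widetilde X / \Gamma ,
\]
where $\Gamma$ acts on the first coordinate by conjugation. We write $[g,x]$ for the class of $(g,x)$. The points $[1,x]$ form a copy of $X/\Gamma$.

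Let $\natural$ be a $\C^\times$-valued 2-cocycle of a finite group, and let $\{N_g\}$ be the standard basis of the twisted group algebra. An element $g$ is \emph{$\natural$-regular} if $N_g$ commutes with $N_{g'}$ whenever $g$ commutes with $g'$. This depends only on the conjugacy class of $g$ and the cohomology class of $\natural$.

Now suppose that a finite group $\hat\Gamma$ acts on an affine variety $\hat X$, that a normal subgroup $D$ acts freely, and that $X = \hat X / D$ and $\Gamma = \hat\Gamma / D$. Let $\natural$ be a 2-cocycle of $\hat\Gamma$. If $\hat x$ lies over $x$, then $\hat\Gamma_{\hat x} \cong \Gamma_x$, so $\natural$ restricts to a cocycle $\natural_x$ of $\Gamma_x$. The \emph{regular part} of the extended quotient is
\[
(X \q \Gamma)^\natural = \{ [g,x] : g \text{ is $\natural_x$-regular in } \Gamma_x \} .
\]
Conjugation in $\C[\hat\Gamma,\natural]$ shows that the condition depends neither on $\hat x$ nor on the representative $(g,x)$.

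\begin{lem}\label{lem:open}
$(X \q \Gamma)^\natural$ is Zariski open in $X \q \Gamma$ and contains $X/\Gamma$.
\end{lem}
\begin{proof}
Take the union of the closed sets $\{g\} \times (\hat X^g \cap \hat X^{g'})$, over all commuting $g,g' \in \hat\Gamma$ with $N_g N_{g'} \neq N_{g'} N_g$. The complement of the regular part is the image of this union under a finite morphism. The identity is always regular.
\end{proof}

\section{The groups $W_u$ as extended Weyl groups}
\label{sec:local}

Write $\fs = [\cL,\sigma]_\cG$, with $\sigma$ a unitary supercuspidal representation of a Levi subgroup $\cL$. Then $T = T^\fs$ is the orbit of $\sigma$ under the torus $X_\unr(\cL)$ of unramified characters, and $W = W^\fs$ is the stabilizer of $T$ in $N_\cG(\cL)/\cL$. The unitary points of $T$ form $T_\cpt$. Parabolic induction $I_\cP^\cG$ is normalized.

Put $\fa = \Hom(\cL,\R)$, so that each $\lambda \in \fa_\C$ gives an unramified character $e^\lambda$. On $\fa$ we use the restriction of a Weyl-invariant inner product on the analogous space for a minimal Levi subgroup. With it we identify $\fa$ with its dual. Every $t \in T$ has a unique expression
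\[
t = u e^\nu , \qquad u \in T_\cpt ,\ \nu \in \fa .
\]
Let $\cQ_\nu \supset \cL$ be the parabolic subgroup whose roots are those with $\langle \alpha,\nu \rangle \leq 0$, and let $\cM_\nu \supset \cL$ be its Levi factor. Then $e^\nu$ is a character of $\cM_\nu$. An element of $N_\cG(\cL)$ which fixes $\nu$ normalizes $\cQ_\nu$ and $\cM_\nu$, so it lies in $\cM_\nu$.

Let $R \subset \fa$ be a reduced crystallographic root system with base $\Delta$, not necessarily spanning $\fa$. Let $k : R \to \R$ be $W(R)$-invariant. The graded Hecke algebra $\HH(\fa,R,k)$ is $\cO(\fa_\C) \otimes \C[W(R)]$, with both factors as subalgebras and with the relations
\[
f s_\alpha - s_\alpha \, s_\alpha(f) = k(\alpha) (f - s_\alpha(f))/\alpha \qquad (\alpha \in \Delta,\ f \in \cO(\fa_\C)).
\]
Suppose that a finite group $\Gamma$ acts on $\fa$, not necessarily faithfully, by isometries preserving $\Delta$ and $k$. Given a 2-cocycle $\natural$ of $\Gamma$ we form $\HH(\fa,R,k) \rtimes \C[\Gamma,\natural]$. For such an algebra, $\Irr_0$ denotes the set of irreducible tempered modules with real central character. These are the irreducible modules whose $\cO(\fa_\C)$-weights all lie in $\sum_{\alpha \in \Delta} \R_{\leq 0}\, \alpha$.

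The polynomials vanishing on $\R R$ generate a two-sided ideal. It acts nilpotently on any module in $\Irr_0$, hence by zero. So $\Irr_0$ does not change if we replace $\HH(\fa,R,k)$ by
\[
\HH(R,k) := \HH(\R R,R,k) .
\]

The next theorem is Solleveld's \cite[Theorems A, B, C]{Sol3}, with the data defined in the body of that paper. We use left modules, which inverts his cocycle. We write $m_\alpha$ for Harish-Chandra's rank one $\mu$-function.

\begin{thm}\label{thm:Sol}
The action of $W$ on $T$ lifts to an action on $X_\unr(\cL)$ of an extension $\hat W$ of $W$ by the stabilizer of $\sigma$. There are a 2-cocycle $\natural$ of $\hat W$, a $W$-stable reduced root system $R^\fs \subset \fa$ consisting of multiples of roots of $(\cG,\cL)$, and a parabolic subgroup $\cP$ with Levi factor $\cL$, such that the following hold for every $u \in T_\cpt$.
\begin{enumerate}
\item $R_u = \{ \alpha \in R^\fs : m_\alpha(u) = 0 \}$ is a root system, and $W_u = W(R_u) \rtimes \Gamma_u$, where $\Gamma_u$ is the stabilizer of a base. The class of $\natural_u$ is inflated from $\Gamma_u$.
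\item For $\alpha \in R_u$, the poles of $\lambda \mapsto m_\alpha(u e^\lambda)$ on $\fa$ are given by $\langle \alpha,\lambda \rangle = \pm k_u(\alpha)$, with $k_u(\alpha) > 0$. Put
\[
\HH_u = \HH(\fa,R_u,k_u) \rtimes \C[\Gamma_u,\natural_u] .
\]
The category of finite length $\cG$-representations with cuspidal supports in $W u e^\fa$ is equivalent to that of finite dimensional $\HH_u$-modules with weights in $\fa$.
\item This equivalence sends $I_\cP^\cG(u e^\lambda)$ to $\HH_u \otimes_{\cO(\fa_\C)} \C_\lambda$, and it matches the tempered objects on the two sides.
\end{enumerate}
\end{thm}

In particular, the irreducible tempered representations with cuspidal support $W u e^h$ correspond to the modules in $\Irr_0(\HH_u)$ with central character $W_u h$. We will also need two standard properties of $\mu$-functions:
\begin{equation}\label{eq:mu}
m_{w\alpha}(wt) = m_\alpha(t) \quad (w \in W), \qquad m_\alpha(t e^\lambda) = m_\alpha(t) \quad (\lambda \in \fa_\C ,\ \langle \alpha,\lambda \rangle = 0).
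\end{equation}
Section \ref{sec:ext}, applied to $\hat W$ and $X_\unr(\cL)$, defines $(T \q W)^\natural$.

\begin{lem}\label{lem:generic}
If $\cG$ is quasi-split and $\sigma$ is generic, then $(T \q W)^\natural = T \q W$.
\end{lem}
\begin{proof}
The cocycle $\natural_{u e^\nu}$ is a restriction of $\natural_u$, so it suffices to show that $\natural_u$ is a coboundary. The algebra $\C[\Gamma_u,\natural_u]$ acts on $\HH_u \otimes_{\cO(\fa_\C)} \C_0$ by right multiplication, and hence on $I_\cP^\cG(u)$ by $\cG$-endomorphisms. By uniqueness and heredity of Whittaker models \cite{Rod}, the Whittaker functionals on $I_\cP^\cG(u)$ for a suitable Whittaker datum form a line. So $\C[\Gamma_u,\natural_u]$ has a one-dimensional module.
\end{proof}

\section{Comparison of conjugacy classes and tempered modules}
\label{sec:compare}

In this section $\HH = \HH(R,k)$, and $\Aut(R,k)$ is the group of isometries of $\R R$ preserving $R$ and $k$. Given $\Gamma$ as above, we write $\cW = W(R) \rtimes \Gamma$. The \emph{$\cW$-character} of an $\HH \rtimes \Gamma$-module is the character of its restriction to $\cW$. Our starting point is the following result.

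\begin{thm}\label{thm:basis} \textup{\cite[Theorem 6.5]{Sol1}}
If $\Gamma$ is a group of diagram automorphisms preserving $k$, then the $\cW$-characters of the modules in $\Irr_0(\HH \rtimes \Gamma)$ form a basis of the class functions on $\cW$.
\end{thm}

\subsection{Twisted characters}
A \emph{coset datum} is a triple $(R,k,c)$, with $c$ a coset of $W(R)$ in $\Aut(R,k)$. An isomorphism of coset data is an isometry of the spans which respects the three entries. Let $C(c)$ be the space of functions on $c$ which are invariant under conjugation by $W(R)$.

Write $c = W(R)\gamma$ with $\gamma \Delta = \Delta$. For each $\gamma$-stable $V \in \Irr_0(\HH)$ choose an invertible operator $J_V$ with $J_V x = \gamma(x) J_V$ for $x \in \HH$. Define $\chi_V \in C(c)$ by
\[
\chi_V(w\gamma) = \mathrm{tr}(w J_V, V) .
\]
This function is unique up to a scalar.

\begin{lem}\label{lem:twisted}
\begin{enumerate}
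\item The $\chi_V$ form a basis of $C(c)$.
\item For any $\Gamma$, faithful or not, the $\cW$-characters of the modules in $\Irr_0(\HH \rtimes \Gamma)$ are linearly independent.
\end{enumerate}
\end{lem}
\begin{proof}
A module $U \in \Irr_0(\HH \rtimes \Gamma)$ is semisimple over $\HH$, and $\gamma \in \Gamma$ permutes its isotypic components. Hence
\begin{equation}\label{eq:Clifford}
\mathrm{tr}(x\gamma, U) = \sum\nolimits_V a_V \, \mathrm{tr}(x J_V, V) \qquad (x \in \HH)
\end{equation}
for some scalars $a_V$, where $V$ runs over the $\gamma$-stable constituents of $U|_\HH$.

(1) By \eqref{eq:Clifford} and Theorem \ref{thm:basis} for $\langle \gamma \rangle$, the $\chi_V$ span $C(c)$. The dimension of $C(c)$ is the number of $\gamma$-stable irreducible characters of $W(R)$. That is the trace of $\gamma$ on the class functions of $W(R)$. By Theorem \ref{thm:basis} for the trivial group, this trace is also the number of $\gamma$-stable $V$.

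(2) Suppose that a linear combination of the characters vanishes on $\cW$. By \eqref{eq:Clifford} and (1) it vanishes on every $\HH\gamma$. But characters of distinct irreducible $\HH \rtimes \Gamma$-modules are linearly independent.
\end{proof}

For $o \in \R R / W(R)$, let $C(c)_o$ be the span of the $\chi_V$ for which $V$ has central character $o$. We obtain a grading
\[
C(c) = \bigoplus\nolimits_o C(c)_o .
\]
The group $W(R)$ permutes the bases of $R$ transitively, and it acts trivially on $C(c)$ and on the set of degrees. So the grading is independent of $\Delta$, and isomorphisms of coset data respect it. Every degree that occurs is stable under $c$.

An element of $c$ is \emph{elliptic} if it fixes no nonzero vector of $\R R$. These elements form a subset $c_\el$. For $w \in \cW$ put
\[
R_w = \{ \alpha \in R : \alpha \perp (\R R)^w \}, \qquad c_w = W(R_w)\, w \subset \cW .
\]
Restriction to $\R R_w$ identifies $c_w$ with a coset in $\Aut(R_w,k)$. Thus $(R_w,k,c_w)$ is a coset datum, in which $w$ is elliptic. Functions on $c_w$ are extended by zero to $\cW$, and $\cW$ acts on functions by conjugation.

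\begin{lem}\label{lem:ind}
Let $e \in C(c_w)_o$. Then $\sum_{g \in \cW} g \cdot e$ is a linear combination of $\cW$-characters of modules in $\Irr_0(\HH \rtimes \Gamma)$ with central character $\cW o$.
\end{lem}
\begin{proof}
Take $\nu \in (\R R)^w$ orthogonal to no root outside $R_w$. After conjugation by $W(R)$ we may assume that $\nu$ is dominant. Then $R_w$ has a base $\Delta' \subset \Delta$. Write $w = w_1 \gamma$ with $w_1 \in W(R)$ and $\gamma \in \Gamma$. The dominant vectors $\gamma\nu$ and $\nu$ are $W(R)$-conjugate, hence equal. So $\gamma \Delta' = \Delta'$, $w_1 \in W(R_w)$ and $c_w = W(R_w)\gamma$.

We may suppose that $e = \chi_V$ with $V \in \Irr_0(\HH(R_w,k))$. As $\langle \gamma \rangle$ is cyclic, $V$ extends to $\HH(R_w,k) \rtimes \langle \gamma \rangle$. By Fourier inversion on $\langle \gamma \rangle$, the function $e$ on $W(R_w) \rtimes \langle \gamma \rangle$ is a linear combination of the characters of these extensions.

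Inflate such an extension to $\HH(\R R,R_w,k) \rtimes \langle \gamma \rangle$ and induce it to $\HH \rtimes \Gamma$. The filtration by length shows that the weights of the induced module are the $g\lambda$, where $\lambda$ is a weight of $V$ and $g \in \cW$ sends $\Delta'$ to positive roots. So all its composition factors lie in $\Irr_0(\HH \rtimes \Gamma)$ and have central character $\cW o$. As a $\cW$-representation it is induced from $W(R_w) \rtimes \langle \gamma \rangle$. Now apply the formula for an induced character.
\end{proof}

\subsection{Elliptic classes}
Let $C(c_\el)$ be the space of $W(R)$-invariant functions on $c_\el$.

\begin{lem}\label{lem:graded}
The kernel of the restriction map $C(c) \to C(c_\el)$ is a graded subspace.
\end{lem}
\begin{proof}
Take $\Gamma = \langle \gamma \rangle$. Let $w \in c$ be non-elliptic and let $0 \neq e \in C(c_w)_o$. Every element of $c_w$ fixes $(\R R)^w \neq 0$, so $\sum_g g \cdot e$ lies in the kernel. Since $w o = o$ and $\cW = W(R)\langle w \rangle$, we have $\cW o = W(R) o$. So $\sum_g g \cdot e$ is homogeneous, by Lemma \ref{lem:ind} and \eqref{eq:Clifford}.

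These functions span the kernel. Indeed, the indicator function of the $W(R_w)$-class of $w$ is a sum of homogeneous functions $e$. The sum of its conjugates is a positive multiple of the indicator function of the $W(R)$-class of $w$.
\end{proof}

Call $(R,k,c)$ \emph{indecomposable} if $R \neq \emptyset$ and $c$ permutes the irreducible components of $R$ transitively.

\begin{lem}\label{lem:rigid}
An automorphism of an indecomposable coset datum preserves every $W(R)$-conjugacy class in $c_\el$.
\end{lem}
\begin{proof}
Conjugation by $W(R)$ preserves the class of each $x \in c$. So does conjugation by $\gamma$, because $\gamma \in W(R) x$. Let $R_1,\ldots,R_m$ be the components of $R$. We may therefore assume that the automorphism $a$ preserves $\Delta$ and $R_1$. Then $a$ commutes with $\gamma$, so it is determined by $a_1 = a|_{R_1}$. Moreover $a_1$ commutes with $\gamma_1 = \gamma^m|_{R_1}$.

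The diagram automorphisms of $R_1$ form a subgroup of $S_3$. So if $\gamma_1 \neq 1$, then $a_1$ is a power of $\gamma_1$ and $a$ is a power of $\gamma$.

If $\gamma_1 = 1$, then $W(R)\langle \gamma \rangle$ is the wreath product $W(R_1) \wr \Z/m$. The $W(R)$-class of $x \in c_\el$ is determined by the $W(R_1)$-class of $x_1 = x^m|_{R_1}$. This element is elliptic, for if it fixes $v \in \R R_1$ then $x$ fixes $v + xv + \cdots + x^{m-1}v$. We must show that $a_1 x_1 a_1^{-1}$ is conjugate to $x_1$ in $W(R_1)$. If $a_1 \neq 1$, then $R_1$ has type $A_n$, $D_n$ or $E_6$. In these types an elliptic class is determined by its characteristic polynomial, as one reads off from \cite{Car}:
\begin{itemize}
\item in type $A_n$ there is only one elliptic class;
\item in type $D_n$ the elliptic classes correspond to the partitions $(n_i)$ of $n$ with an even number of parts, and the polynomial is $\prod_i (X^{n_i}+1)$;
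\item in type $E_6$ there are five, and in terms of cyclotomic polynomials they give $\phi_3\phi_{12}$, $\phi_9$, $\phi_3\phi_6^2$, $\phi_2^2\phi_3\phi_6$ and $\phi_3^3$. \qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:choice}
To every coset datum $(R,k,c)$ and every $x \in c_\el$ one can attach a degree $\eta(x) \in \R R / W(R)$ and a function $e_x \in C(c)_{\eta(x)}$, such that:
\begin{enumerate}
\item $x \mapsto (\eta(x),e_x)$ commutes with all isomorphisms of coset data, and in particular is constant on $W(R)$-classes;
\item the $e_x|_{c_\el}$, with $x$ running through representatives of these classes, form a basis of $C(c_\el)$.
\end{enumerate}
\end{lem}
\begin{proof}
Pick one indecomposable datum in each isomorphism class. By Lemma \ref{lem:graded} the space $C(c_\el)$ inherits a grading. Choose a homogeneous basis, and index it in any way by the classes in $c_\el$. By Lemma \ref{lem:rigid} the automorphism group of the datum fixes each basis vector, hence also its degree. Lift each basis vector to a homogeneous element of $C(c)$ and average over this finite group. That gives pairs $(\eta(x),e_x)$ which are fixed by all automorphisms. They can therefore be transported unambiguously to all isomorphic data.

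An arbitrary datum is a product of indecomposable data $(R^{j},k,c^j)$, one for each orbit of $c$ on the components of $R$. Then $c_\el = \prod_j c^j_\el$. Since $\HH$ is the tensor product of the $\HH(R^j,k)$, we have $C(c) = \bigotimes_j C(c^j)$ as graded spaces. For $x = (x_j)$ put $\eta(x) = (\eta(x_j))_j$ and $e_x = \bigotimes_j e_{x_j}$. If $R$ is empty, this means $\eta(x) = 0$ and $e_x = 1$. Property (2) is clear, and (1) holds because an isomorphism maps factors to factors.
\end{proof}

\subsection{Counting}
We fix the choices in Lemma \ref{lem:choice} for the rest of the paper. For any $w \in \cW$, the datum $(R_w,k,c_w)$ now provides a $W(R_w)$-orbit $\eta(w) \subset \R R_w$ and a function $e_w$ on $\cW$. The orbit $\eta(w)$ depends only on $R_w$, on $k|_{R_w}$ and on the action of $w$ on $\R R_w$.

\begin{thm}\label{thm:count}
Let $\natural$ be a 2-cocycle of $\Gamma$, inflated to $\cW$, and let $O \subset \R R$ be a $\cW$-orbit. The following sets have the same cardinality:
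\begin{itemize}
\item the modules in $\Irr_0(\HH \rtimes \C[\Gamma,\natural])$ with central character $O$;
\item the conjugacy classes of $\natural$-regular elements $w \in \cW$ with $\eta(w) \subset O$.
\end{itemize}
\end{thm}
\begin{proof}
We may assume that $\natural$ has values in a finite group $Z \subset \C^\times$. Let $\Gamma'$ be the corresponding central extension of $\Gamma$ by $Z$, and put $\cW' = W(R) \rtimes \Gamma'$. The modules in question are $\HH \rtimes \Gamma'$-modules on which each $z \in Z$ acts as the scalar $z$. Their $\cW'$-characters lie in the space $S$ of class functions on $\cW'$ with $f(zw) = z f(w)$. Let $S_O \subset S$ be their span. By Lemma \ref{lem:twisted}.(2) the sum of the $S_O$ is direct, and $\dim S_O$ is the first cardinality.

For $f \in S$ put
\[
E f = \sum\nolimits_{w \in \cW'} f(w) \, e_w .
\]
By Lemma \ref{lem:choice}.(1) we have $g \cdot e_w = e_{gwg^{-1}}$. Also $e_{zw}(zx) = e_w(x)$, because $Z$ acts trivially on $R$. Hence $Ef \in S$.

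We claim that $E$ is injective. Write $d(w) = \dim (\R R)^w$. For $y \in c_x$ we have
\[
(\R R)^y = (\R R_x)^y \oplus (\R R)^x .
\]
So either $d(y) > d(x)$, or $y$ is elliptic in $c_x$ and $c_y = c_x$. Let $f \neq 0$, and choose $w$ in its support with $d(w)$ minimal. Suppose that $y \in (c_w)_\el$ and $f(x) e_x(y) \neq 0$. Then $y \in c_x$ and $d(y) = d(w) \leq d(x)$. Therefore $c_x = c_y = c_w$ and $x \in (c_w)_\el$. It follows that
\[
Ef = \sum\nolimits_{x \in (c_w)_\el} f(x) \, e_x \quad \text{on } (c_w)_\el .
\]
This is nonzero by Lemma \ref{lem:choice}.(2), which proves the claim.

The space $S$ has a basis $\{f_w\}$ indexed by the $\natural$-regular classes of $\cW$, with $f_w$ supported on the preimage of the class of $w$. By the claim $\{E f_w\}$ is also a basis. By Lemma \ref{lem:ind}, $E f_w$ is a linear combination of $\cW'$-characters of modules in $\Irr_0(\HH \rtimes \Gamma')$ with central character $\cW \eta(w)$. Projecting to $S$, we see that $E f_w \in S_{\cW \eta(w)}$. Hence $S = \bigoplus_O S_O$, and the $E f_w$ with $\eta(w) \subset O$ form a basis of $S_O$.
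\end{proof}

\section{Packets}
\label{sec:packets}

We use the Langlands classification in the following form, see \cite[XI.2]{BoWa}. Let $\nu \in \fa$, and let $\tau$ be an irreducible tempered representation of $\cM_\nu$ with cuspidal support in $T$. Then $I_{\cQ_\nu}^\cG(\tau e^\nu)$ has a unique irreducible subrepresentation $J(\tau,\nu)$. Every element of $\Irr(\cG)^\fs$ arises in this way, from a pair $(\tau,\nu)$ which is unique up to $\cG$-conjugacy. Every other irreducible subquotient $J(\tau',\nu')$ of $I_{\cQ_\nu}^\cG(\tau e^\nu)$ has $\|\nu'\| < \|\nu\|$, by \cite[XI.2.13]{BoWa}.

Let $(\cL,u e^h)$ represent the cuspidal support of $\tau$. As $\tau$ has a unitary central character, $h \perp \nu$. Define
\[
\Lambda : \Irr(\cG)^\fs \to \Omega := (T \times \fa)/W, \qquad \Lambda(J(\tau,\nu)) = W (u e^\nu, h) .
\]
This is well defined, because $(u,h)$ is unique up to elements of $W$ which come from $\cM_\nu$, and those fix $\nu$. By construction
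\begin{equation}\label{eq:Lambda}
\Lambda(\pi) = W(t,h) \quad \Longrightarrow \quad
\begin{cases} \pi^\fs(\pi) = W t e^h , \\ \pi \text{ is tempered if and only if } t \in T_\cpt . \end{cases}
\end{equation}

\begin{defn}
A \emph{packet} is a nonempty fibre of $\Lambda$.
\end{defn}

Packets are finite by \eqref{eq:Lambda}. The uniqueness of Langlands data shows that $\tau \mapsto J(\tau,\nu)$ is a bijection
\begin{equation}\label{eq:fibre}
\{ \tau \in \Irr(\cM_\nu) \text{ tempered, with support } (\cL,u e^h) \} \to \Lambda^{-1}\big(W(u e^\nu,h)\big) .
\end{equation}
The next lemma, of a familiar kind, will let us count the left hand side inside $\cG$.

\begin{lem}\label{lem:Levi}
Let $\cQ$ be a parabolic subgroup with Levi factor $\cM \supset \cL$. Let $t = u e^h$, and suppose that $W_u \subset N_\cM(\cL)/\cL$. Then $I_\cQ^\cG$ is a bijection between the irreducible representations of $\cM$ and of $\cG$ with cuspidal support $(\cL,t)$. It restricts to a bijection between the tempered ones.
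\end{lem}
\begin{proof}
Let $j$ be the Jacquet functor for $\cQ$, followed by projection to the summand with cuspidal support $(\cL,t)$. It is exact. The stabilizer of $(\cL,t)$ in $\cG$ lies in $\cM$. So only the trivial double coset contributes in the geometric lemma, and $j I_\cQ^\cG(\tau) \cong \tau$ for every $\tau \in \Irr(\cM)$ with support $(\cL,t)$.

An irreducible $\pi$ with support $(\cL,t)$ embeds in $I_{\cP'}^\cG(t)$ for some $\cP'$ with Levi factor $\cL$. Let $\cP'' \subset \cQ$ be the parabolic subgroup with $\cP'' \cap \cM = \cP' \cap \cM$. A minimal gallery from $\cP'$ to $\cP''$ crosses only walls of roots $\alpha$ outside $\cM$. Let $\cL_\alpha \supset \cL$ be the Levi subgroup attached to such a wall. The stabilizer of $u$ in $N_{\cL_\alpha}(\cL)/\cL$ is trivial. So the representations of $\cL_\alpha$ induced from $t$ are irreducible, by Theorem \ref{thm:Sol} for $\cL_\alpha$, and hence isomorphic. Thus $I_{\cP'}^\cG(t) \cong I_{\cP''}^\cG(t)$, and $j\pi \neq 0$ by Frobenius reciprocity.

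It follows that each $I_\cQ^\cG(\tau)$ is irreducible and determines $\tau$. Every $\pi$ is a subquotient of some $I_\cQ^\cG(\tau)$, so the first assertion holds.

If $\tau$ is tempered, so is $I_\cQ^\cG(\tau)$. Conversely, a tempered $\pi$ is a summand of the representation induced from a discrete series $\delta$ of a Levi subgroup $\cM_1$ \cite[III.4.1]{Wal}. We may assume that $\cM_1 \supset \cL$ and that $\delta$ has support $(\cL,t)$. By the first assertion for $\cM_1 \cap \cM \subset \cM_1$, the representation $\delta$ is induced from some $\tau_1 \in \Irr(\cM_1 \cap \cM)$, along any parabolic subgroup with that Levi factor. Then $\tau_1$ occurs in the Jacquet modules of $\delta$ for two opposite parabolic subgroups. By Casselman's criterion this forces $\cM_1 \cap \cM = \cM_1$. So $\pi$ is induced from a summand of the tempered $\cM$-representation induced from $\delta$.
\end{proof}

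Give $T$ the Zariski topology, $\fa$ the discrete topology and $\Omega$ the quotient topology.

\begin{thm}\label{thm:closed}
$\Lambda$ maps Jacobson closed subsets of $\Irr(\cG)^\fs$ to closed subsets of $\Omega$.
\end{thm}
\begin{proof}
Up to unitary unramified twists, the Levi subgroups containing $\cL$ have only finitely many discrete series with cuspidal support in $T$ \cite[VIII.1.2]{Wal}. Choose representatives $(\cM_i,\delta_i)$, with supports $(\cL,u_i e^{h_i})$. Put $r(\pi) = \|h\|$ if $\Lambda(\pi) = W(t,h)$. We order constituents by this number, as is done for Hecke algebras in \cite{Sol2}.

Let $\chi \in X_\unr(\cM_i)$ with $|\chi| = e^\nu$, and let $\cQ \subset \cQ_\nu$ be a parabolic subgroup with Levi factor $\cM_i$. By induction in stages, $I_\cQ^\cG(\delta_i \chi)$ is a direct sum of representations $I_{\cQ_\nu}^\cG(\tau e^\nu)$. So its irreducible subrepresentations $\pi$ satisfy
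\begin{equation}\label{eq:leading}
\Lambda(\pi) = W(u_i \chi, h_i) .
\end{equation}
We call them the \emph{leading} constituents for $(i,\chi)$. The number $\|\nu\|^2 + \|h\|^2$ is determined by the cuspidal support, so all other constituents have $r(\pi) > \|h_i\|$. Every $\pi \in \Irr(\cG)^\fs$ is leading for some $(i,\chi)$. Consequently:

\smallskip
\noindent $(*)$ a constituent of $I_\cQ^\cG(\delta_i \chi)$ is leading if and only if it is not a constituent of any representation induced from a $\delta_j \chi'$ with $\|h_j\| > \|h_i\|$.
\smallskip

\noindent This description does not depend on $\cQ$.

Let $Z \subset \Irr(\cG)^\fs$ be closed. Let $Y_i$ be the set of $\chi$ such that some leading constituent for $(i,\chi)$ lies in $Z$. By \eqref{eq:leading}, $\Lambda(Z)$ is the union of the images of the $Y_i$ under the finite morphisms $\chi \mapsto W(u_i\chi,h_i)$. So it suffices to show that $Y_i$ is Zariski closed.

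By \cite{BeDe} there is a compact open subgroup $K$ such that taking $K$-invariants identifies the block of $\fs$ with a direct factor of the module category of $A = \mathcal H(\cG,K)$. The algebra $A$ is finitely generated and Noetherian. The set $Z$ consists of the $\pi$ for which $\pi^K$ is killed by a certain two-sided ideal $\mathcal I$. For fixed $i$ and $\cQ$, the modules $I_\cQ^\cG(\delta_i\chi)^K$ live on one finite dimensional space, with matrices which are regular in $\chi$.

By $(*)$, the condition $\chi \in Y_i$ can be written with finitely many polynomial equations, their negations, and quantifiers over subspaces, linear maps and points $\chi'$. So $Y_i$ is constructible, by Chevalley's theorem. On the other hand,
\[
Y_i = \bigcup\nolimits_\cQ \big\{ \chi : \cQ \subset \cQ_{\log|\chi|} \text{ and } \mathcal I \text{ kills a nonzero vector of } I_\cQ^\cG(\delta_i\chi)^K \big\} ,
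\]
because the vectors killed by $\mathcal I$ form a submodule. Both conditions are closed in the Euclidean topology. A constructible set which is closed in that topology is Zariski closed.
\end{proof}

\section{Structure theorem}
\label{sec:main}

A connected component of $\widetilde T$ has the form
\[
\bc = \{w\} \times u \exp(\fa_\C^w), \qquad u \in T_\cpt ,\ w \in W_u .
\]
Apply Section \ref{sec:compare} to $w \in W_u = W(R_u) \rtimes \Gamma_u$. The relevant root system is
\[
R_\bc := (R_u)_w = \{ \alpha \in R^\fs : \alpha \perp \fa^w ,\ m_\alpha(u) = 0 \} .
\]
By \eqref{eq:mu}, neither $R_\bc$ nor $k_u|_{R_\bc}$ depends on the choice of the unitary point $u$. So the $W(R_\bc)$-orbit $\eta(w)$ depends only on $\bc$. Choose an element $h_\bc \in \fa$ of this orbit, the \emph{correcting cocharacter} of $\bc$. It is zero if $w = 1$.

The group $W(R_\bc)$ fixes $u \exp(\fa_\C^w)$ pointwise. By \eqref{eq:mu} and Lemma \ref{lem:choice}.(1), we have $g h_\bc \in W(R_{g\bc}) h_{g\bc}$ for $g \in W$. Hence there is a well-defined continuous map
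\[
\kappa : T \q W \to \Omega , \qquad \kappa[w,t] = W(t,h_\bc) \quad \text{for } (w,t) \in \bc .
\]

\begin{thm}\label{thm:main}
Let $\cG$ be a connected reductive group over a non-archimedean local field, and let $\fs$ be any point of its Bernstein spectrum. There is a bijection
\[
\mu^\fs : (T^\fs \q W^\fs)^\natural \to \Irr(\cG)^\fs
\]
with $\Lambda \circ \mu^\fs = \kappa$. It has the following properties.
\begin{enumerate}
\item $\mu^\fs[w,t]$ is tempered if and only if $t \in T^\fs_\cpt$.
\item For $(w,t) \in \bc$, the cuspidal support of $\mu^\fs[w,t]$ is $W^\fs t e^{h_\bc}$.
\item For every Jacobson closed $Z \subset \Irr(\cG)^\fs$, the set of $y$ such that the packet of $\mu^\fs(y)$ meets $Z$ is Zariski closed.
\end{enumerate}
If $\cG$ is quasi-split and $\sigma$ is generic, the domain of $\mu^\fs$ is all of $T^\fs \q W^\fs$.
\end{thm}
\begin{proof}
For the existence of $\mu^\fs$ we must show that $\Lambda$ and $\kappa|_{(T \q W)^\natural}$ have fibres of the same size over each point $W(t,h)$. Write $t = u e^\nu$, and put $u' = u e^{i\varepsilon\nu} \in T_\cpt$ with $\varepsilon > 0$ small. Then
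\[
W_{u'} = \{ w \in W_u : w\nu = \nu \} = W_t \subset N_{\cM_\nu}(\cL)/\cL .
\]
The same computation in $\hat W$ shows that $\natural_{u'} = \natural_t$, for suitable lifts of $u'$ and $t$. The following sets have the same cardinality:
\begin{itemize}
\item $\Lambda^{-1}(W(t,h))$;
\item the tempered $\tau \in \Irr(\cM_\nu)$ with support $(\cL,u e^h)$, by \eqref{eq:fibre};
\item those with support $(\cL,u' e^h)$, by twisting with $e^{i\varepsilon\nu}$;
\item the tempered $\pi \in \Irr(\cG)$ with support $(\cL,u' e^h)$, by Lemma \ref{lem:Levi};
\item the modules in $\Irr_0(\HH_{u'})$ with central character $W_{u'} h$, by Theorem \ref{thm:Sol};
\item the classes of $\natural_{u'}$-regular $w \in W_{u'}$ with $\eta(w) \subset W_{u'} h$, by Theorem \ref{thm:count}.
\end{itemize}
If $h \notin \R R_{u'}$, the last two sets are both empty. For $w \in W_t$, the points $(w,t)$ and $(w,u')$ lie in the same component of $\widetilde T$, because $\nu \in \fa^w$. So $w \mapsto [w,t]$ identifies the last set with the fibre of $\kappa|_{(T \q W)^\natural}$ over $W(t,h)$.

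Properties (1) and (2) follow from \eqref{eq:Lambda}. The set in (3) is the inverse image of $\Lambda(Z)$ under $\kappa$, which is closed by Theorem \ref{thm:closed}. The final assertion is Lemma \ref{lem:generic}.
\end{proof}

By (3), $\mu^\fs$ is continuous as a map to the set of packets, with the quotient of the Jacobson topology. It is also Jacobson continuous at every $y$ for which the packet of $\mu^\fs(y)$ has one element.

\section{Correcting cocharacters and L-packets}
\label{sec:L}

For $\zeta \in \C$ define a finite morphism
\[
\vartheta_\zeta : T \q W \to T/W , \qquad \vartheta_\zeta[w,t] = W t e^{\zeta h_\bc} \quad \text{for } (w,t) \in \bc .
\]
Then $\vartheta_0$ is the projection, and $\vartheta_1 = \pi^\fs \circ \mu^\fs$ on the regular part. Each $\vartheta_\zeta$ is the identity on $T/W$. So $\vartheta_1$ maps $(T \q W)^\natural \setminus T/W$ onto the locus where the fibre of $\pi^\fs$ has more than one point.

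\begin{lem}\label{lem:theta}
$\mu^\fs(y)$ and $\mu^\fs(y')$ lie in the same packet if and only if $\vartheta_\zeta(y) = \vartheta_\zeta(y')$ for all $\zeta$.
\end{lem}
\begin{proof}
Write $\kappa(y) = W(t,h)$ and $\kappa(y') = W(t',h')$. Clearly $\kappa(y)$ determines every $\vartheta_\zeta(y)$. Conversely, suppose that all the $\vartheta_\zeta$ agree. Then one $v \in W$ satisfies $v(t e^{\zeta h}) = t' e^{\zeta h'}$ for uncountably many $\zeta$, hence for all $\zeta$. So $vt = t'$ and $vh = h'$.
\end{proof}

Let $q$ be the cardinality of the residue field, and fix $\Fr \in \bW_F$ with $\|\Fr\| = q$. We use a finite Galois form of ${}^L\cG$. For a Langlands parameter $\Phi : \bW_F \times \SL_2(\C) \to {}^L\cG$ put
\[
h_\Phi(z) = \Phi(1,\mathrm{diag}(z,z^{-1})), \qquad \lambda_\Phi(x) = \Phi(x,1) \, h_\Phi(\|x\|^{1/2}) \quad (x \in \bW_F).
\]

\begin{Condition}\label{cond}
For each Levi subgroup $\cM \supset \cL$, including $\cG$, a Langlands parameter $\Phi_\pi$ is attached to every $\pi \in \Irr(\cM)$ with cuspidal support in $T$, and:
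\begin{itemize}
\item $\Phi_\pi(\bW_F)$ is bounded if and only if $\pi$ is tempered;
\item $\pi \mapsto \Phi_\pi$ is compatible with unramified twists and with the Langlands classification;
\item if $\pi$ has support $(\cL,t)$, then $\lambda_{\Phi_\pi}$ and $\lambda_{\Phi_t}$ are $\cM^\vee$-conjugate.
\end{itemize}
\end{Condition}

By \cite[Theorem A]{Sol5} this condition holds in the principal series of every quasi-split group, with no restriction on $p$. In that case we use the parametrization of \cite{Sol5}.

\begin{thm}\label{thm:L}
Assume Condition \ref{cond}.
\begin{enumerate}
\item If the image of $\bc$ meets $(T \q W)^\natural$, there is an algebraic cocharacter $\check h_\bc : \C^\times \to X_\unr(\cL)$ with $\check h_\bc(q^{1/2}) = e^{h_\bc}$.
\item Every packet is contained in an L-packet.
\item In the principal series of a quasi-split group, the packets are exactly the nonempty intersections of L-packets with $\Irr(\cG)^\fs$.
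\end{enumerate}
\end{thm}
\begin{proof}
If $\Phi$ is bounded, then $h_\Phi(q^{1/2})$ is the hyperbolic part in the polar decomposition of $\lambda_\Phi(\Fr)$.

(1) The unitary points are Zariski dense in $\bc$, so by Lemma \ref{lem:open} one of them, say $(w,u)$, is regular. Then $\pi = \mu^\fs[w,u]$ is tempered with support $(\cL,u e^{h_\bc})$. Let $S$ be the identity component of $Z(\cL^\vee)^{\bW_F}$. An element of $S$ is the value at $\Fr$ of an unramified cocycle, and this gives an isogeny $S \to X_\unr(\cL)$. Let $y \in S$ be the hyperbolic element over $e^{h_\bc}$. We may assume that $\lambda_{\Phi_\pi}(\Fr) = y \, \lambda_{\Phi_u}(\Fr)$. Comparing hyperbolic parts gives
\[
h_{\Phi_\pi}(q^{1/2}) = y \, h_{\Phi_u}(q^{1/2}) .
\]
So $h_{\Phi_\pi}(z) h_{\Phi_u}(z)^{-1}$ lies in $S$ for all powers $z$ of $q^{1/2}$, and hence for all $z$. It is a cocharacter of $S$, and we let $\check h_\bc$ be its image in $X_\unr(\cL)$.

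(2) For bounded $\Phi$, the map $\lambda_\Phi$ determines $h_\Phi$, and then $\Phi|_{\bW_F}$. Two homomorphisms from $\SL_2(\C)$ to the centralizer of $\Phi(\bW_F)$ which agree on the diagonal torus are conjugate, by Mal'cev's theorem \cite[\S 3.4]{CoMc}. So $\lambda_\Phi$ determines $\Phi$ up to conjugacy. Hence all $\tau$ in \eqref{eq:fibre} have the same parameter, and so do the $J(\tau,\nu)$.

(3) Here $\cL$ is a torus. Take two elements of $\Irr(\cG)^\fs$ with the same parameter. The Langlands data of an L-parameter are unique \cite{SiZi}, so we can write them as $J(\tau,\nu)$ and $J(\tau',\nu)$ with $\Phi_\tau = \Phi_{\tau'}$. Let $t,t' \in T$ represent the supports of $\tau,\tau'$. Then $\Phi_t$ and $\Phi_{t'}$ are conjugate under $\cM_\nu^\vee$.

The Levi subgroups which contain the image of a parameter minimally are conjugate under its centralizer \cite[Proposition 3.6]{Bor}. As ${}^L\cL$ is a minimal Levi subgroup, $\Phi_t$ and $\Phi_{t'}$ are conjugate under the normalizer of ${}^L\cL$ in $\cM_\nu^\vee$. That group acts on the parameters of $\cL$ through $N_{\cM_\nu}(\cL)/\cL$. By the correspondence for tori, $t$ and $t'$ are conjugate in $\cM_\nu$. So the two representations lie in one packet.
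\end{proof}

\begin{cor}\label{cor:principal}
Let $\cG$ be quasi-split, with any centre and any residual characteristic, and let $\fs$ be in the principal series. Then $\mu^\fs : T^\fs \q W^\fs \to \Irr(\cG)^\fs$ is a bijection. It is continuous modulo L-packets and maps $T^\fs_\cpt \q W^\fs$ onto the tempered part. The algebraic family
\[
\theta_z[w,t] = W^\fs t \, \check h_\bc(z) \qquad (z \in \C^\times)
\]
satisfies $\theta_{\sqrt q} = \pi^\fs \circ \mu^\fs$. Two points give representations in the same L-packet if and only if all the $\theta_z$ agree on them.
\end{cor}
\begin{proof}
We have $\theta_z = \vartheta_\zeta$ for $z = q^{\zeta/2}$. Combine Theorems \ref{thm:main} and \ref{thm:L} with Lemma \ref{lem:theta}.
\end{proof}

In contrast with \cite[Theorem 6.2]{ABPS3}, this criterion needs no labelling by unipotent classes.

\section{The Jacobson topology}
\label{sec:counter}

We now show that packets cannot be removed from Theorem \ref{thm:main}.(3). The constraint which Jacobson continuity puts on a bijection between the two kinds of extended quotient was noted in \cite[\S 6]{ABPS1}. The next lemma shows that it cannot always be met.

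\begin{lem}\label{lem:noform}
Let $A \cong \F_2^4$. There is no map $\psi : A \to \Hom(A,\F_2)$ such that $a \mapsto \psi(a)|_B$ is injective on $B$ for every subgroup $B \subset A$.
\end{lem}
\begin{proof}
Given such a $\psi$, put $f(a,b) = \psi(a)(b) - \psi(0)(b)$. This is linear in $b$, and $f(0,b) = 0$. The subgroups of order 2 show that $f(a,a) = 1$ for $a \neq 0$.

Let $a,b$ be linearly independent. We cannot have $f(a,b) = f(b,a) = 1$, for then $\psi(a)$ and $\psi(b)$ would agree on $\langle a,b \rangle$. Suppose that $f(a,b) = f(b,a) = 0$, and put $c = a+b$. Then $f(a,c) = f(b,c) = 1$. By the previous case $f(c,a) = f(c,b) = 0$, which contradicts $f(c,c) = 1$. Therefore $f(a,b) + f(b,a) = 1$.

Write $A = B_1 \oplus B_2$ with $|B_1| = |B_2| = 4$, and consider
\[
\sum_{a \in B_1} \sum_{b \in B_2} \big( f(a,b) + f(b,a) \big) \in \F_2 .
\]
Nine terms equal 1 and the others vanish, so the sum is 1. But the elements of each $B_j$ add up to 0, so linearity in the second variable shows that the sum is 0.
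\end{proof}

Let $V = \F_2^4$, and let $C \subset \F_2^V$ be the group of affine functions on $V$, the first order Reed--Muller code. It has dimension 5 and contains the constant function 1. Its nonzero elements take the value 1 at least eight times. We let $\F_2^V$ act by sign changes on $\R^V$, whose standard basis is $\{e_i\}_{i \in V}$.

\begin{lem}\label{lem:examples}
In each of the following cases, a split maximal torus $\cL$ of $\cG$ has a character $\sigma$ such that $\sigma \circ \alpha^\vee$ is ramified for every root $\alpha$, and such that $W^\fs = C$ fixes $\sigma$ and acts on $\fa = \R^V$ by sign changes.
\begin{enumerate}
\item $F$ is arbitrary, and $\cG$ is a suitable split semisimple group of type $A_1^{16}$.
\item $F$ has degree at least 10 over $\mathbb Q_2$, and $\cG = \mathrm{PGSp}_{32}(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take the root datum with cocharacter lattice
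\[
\{ y \in (\tfrac12 \Z)^V : 2y \bmod 2 \in C^\perp \} ,
\]
coroots $\pm e_i$ and roots $y \mapsto \pm 2y_i$. Its Weyl group is $\F_2^V$. Since $1 \in C$, the sum $\sum_i y_i$ is an integer. Let $\omega$ be a ramified quadratic character of $F^\times$, and define $\sigma$ by $\sigma \circ y = \omega^{\sum_i y_i}$. Then $\sigma \circ e_i = \omega$. An element $w \in \F_2^V$ multiplies $\sigma \circ y$ by $\omega^{\langle w, 2y \rangle}$. So $w$ fixes $\sigma$ if $w \in C$, and otherwise it changes $\sigma$ by a ramified character.

(2) The cocharacter lattice is $\Z^V + \Z e'$ with $e' = \frac12 \sum_i e_i$, and the coroots are $\pm e_i$ and $\pm e_i \pm e_j$. The group $\fo_F^\times / \fo_F^{\times 2}$ has dimension $[F:\mathbb Q_2] + 1$, which is at least $11 = \dim \F_2^V / C$. So there are quadratic characters $\omega_i$ of $F^\times$ such that $\prod_i \omega_i^{w(i)}$ is trivial for $w \in C$ and ramified for $w \notin C$. Define $\sigma$ by $\sigma \circ e_i = \omega_i$ and $\sigma \circ e' = 1$. This is consistent because $1 \in C$.

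All $\omega_i$, and all $\omega_i \omega_j$ with $i \neq j$, are ramified. This gives the assertion on coroots, and it shows that $W^\fs$ consists of sign changes. A sign change $w$ fixes each $\sigma \circ e_i$ and multiplies $\sigma \circ e'$ by $\prod_i \omega_i^{w(i)}$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $\cG$ and $\fs = [\cL,\sigma]_\cG$ be as in Lemma \ref{lem:examples}. Let $\mu : T^\fs \q W^\fs \to \Irr(\cG)^\fs$ be a bijection which satisfies (1) and (2) of Theorem \ref{thm:main}, for some vectors $h_\bc \in \fa$. Then $\mu$ is not continuous from the Zariski topology to the Jacobson topology.
\end{thm}
\begin{proof}
Since all $\sigma \circ \alpha^\vee$ are ramified, $R^\fs$ is empty and the block is equivalent to the category of $\cO(T) \rtimes C$-modules, compatibly with the maps to $T/C$ \cite[\S\S 1--2]{Sol5}. Such an equivalence preserves the Jacobson topology. The irreducible modules are
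\[
M(t,\rho) = \mathrm{ind}_{\cO(T) \rtimes C_t}^{\cO(T) \rtimes C} (\C_t \otimes \rho) , \qquad t \in T,\ \rho \in \Hom(C_t,\{\pm 1\}) .
\]
By Theorem \ref{thm:Sol} the tempered ones have $t \in T_\cpt$. Every $\bc$ contains a unitary point, so every $h_\bc$ is zero. As $C$ is abelian, it follows that
\[
\mu[a,t] = M(t,\psi_t(a))
\]
for certain bijections $\psi_t : C_t \to \Hom(C_t,\{\pm 1\})$.

Let $A \subset C$ be the group of linear functions, let $B \subset A$ be a subgroup, and put $Y = \sigma \exp(\fa_\C^B)$. The space $\fa^B$ is spanned by the $e_i$ for which all of $B$ vanishes at $i$. An affine function which vanishes at all these $i$ belongs to $B$. So a generic $t \in Y$ has $C_t = B$.

The subvariety $Y$ is closed and $C$-stable. For a character $\beta$ of $B$, the set
\[
Z_\beta = \{ M(t,\rho) : t \in Y,\ \rho|_B = \beta \}
\]
consists of the irreducible modules killed by the ideal of $Y$ and by all $b - \beta(b)$ with $b \in B$. So the $Z_\beta$ are closed and disjoint.

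Suppose that $\mu$ is continuous, and let $a \in B$. The set $\{ \mu[a,t] : t \in Y \}$ is connected and covered by the $Z_\beta$, so it lies in one of them. Hence $\psi_\sigma(a)|_B = \psi_t(a)$ for generic $t \in Y$. Therefore $a \mapsto \psi_\sigma(a)|_B$ is injective on $B$. This holds for every $B \subset A$, contrary to Lemma \ref{lem:noform}.
\end{proof}

Thus, for the Jacobson topology, neither the hypothesis on the centre nor the hypothesis on $p$ can be dropped from \cite{ABPS3} while keeping the correcting cocharacters. For large $p$ the first example falls within the scope of \cite{ABPS4}, so in that setting too continuity has to be understood in a weaker sense.

\end{document}
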